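\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,slashed,hyperref}

\def\vs{\slashed{v}}
\def\nas{\slashed{\nabla}}
\def\divs{\slashed{\mathrm{div}}\,}
\def\dv{\mathrm{div}\,}
\def\tr{\mathrm{tr}\,}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\G{\mathcal{G}}
\def\C{\mathcal{C}}
\def\Ric{\mathcal{R}}
\def\OO{\mathcal{O}}
\def\kk{\mathbf{k}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Global characteristic initial data on an arbitrary cone for the three dimensional compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
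\maketitle

\begin{abstract}
Wang, Yu and Yu constructed characteristic data for the compressible Euler equations on a prescribed cone, assuming that two nonlinear transport equations can be solved along it. This assumption is guaranteed only for a short time. We construct data on cones of arbitrary shape and arbitrary length, finite or infinite, for arbitrary compatible Cauchy data, and we show that they are the trace of a smooth solution defined near the whole cone. The result covers every polytropic gas $p=e^s\rho^\gamma$ with $\gamma>1$, and every non-degenerate equation of state that is not of the form $p=P(a(s)\rho)$. It fails for $p=\rho^\gamma$, $1<\gamma<3$. The main step shows that gradient blow-up along a finite cone can be removed by a perturbation of the data that is small in $C^\beta$, for any $\beta<1$. This is false in $C^1$.
\end{abstract}

\tableofcontents

\section{Introduction to the global characteristic problem}

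We consider the compressible Euler equations
\begin{equation}\label{euler}
B\rho=-\rho\,\dv v,\qquad Bv=-\rho^{-1}\nabla p,\qquad Bs=0,\qquad B=\p_t+v\cdot\nabla,
\end{equation}
for the density $\rho>0$, the velocity $v\in\R^3$ and the entropy $s\in\R$. The pressure $p(\rho,s)$ is smooth, and the sound speed $c>0$ is given by $c^2=\p_\rho p>0$. We call $U=(\log\rho,s)\in\R^2$ the \emph{state}. On the plane of states we define
\begin{equation}\label{thermo}
K=\rho c^2,\qquad \G=1+\frac{\rho\,\p_\rho c}{c},\qquad \omega=\frac{dp}{K}-\frac{dc}{c}.
\end{equation}

A state is \emph{non-degenerate} if $\omega\neq0$ and $d(K-p)\neq0$ there. Since $\omega(\rho\p_\rho)=2-\G$ and $\rho\p_\rho(K-p)=2K(\G-1)$, it is enough that $\G\notin\{1,2\}$. The gas is \emph{separable} if $p=P(a(s)\rho)$ with $a>0$. It is \emph{completely separable} if, in addition, $a$ is a diffeomorphism from $\R$ onto $(0,\infty)$. For $\gamma>0$, $\gamma\neq1$, the polytropic gas $p=e^s\rho^\gamma$ is completely separable and all its states are non-degenerate.

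\subsection{Initial cones and sound waves}

Let $T\in(0,\infty]$; when $T=\infty$, the interval $[0,T]$ means $[0,\infty)$. As in \cite{WYY}, an \emph{initial cone} is a smooth hypersurface $C_0\subset[0,T]\times\R^3$ that meets each time slice transversally in an embedded sphere $S_t$. We write $\Omega_t$ for the compact region bounded by $S_t$, and $\mathcal K=\bigcup_t\{t\}\times\Omega_t$ for the solid cone. Let $N$ be the outward unit normal of $S_t$ and $V$ its outward normal speed. The cone is an outgoing null hypersurface of the acoustical metric $-c^2dt^2+|dx-v\,dt|^2$ exactly when
\begin{equation}\label{null}
v\cdot N+c=V\qquad\text{on }C_0 .
\end{equation}

\subsection{The statement of the problem}

Suppose that we are given $C_0$, and smooth Cauchy data on $\Omega_0$. We ask whether some smooth flow with these Cauchy data has the \emph{whole} of $C_0$ as a sound cone. The Cauchy data determine the Taylor series of the flow at $S_0$, so \eqref{null} must hold for that series. In this case we call the Cauchy data \emph{compatible} with $C_0$. For most gases nothing else is needed.

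\begin{theorem}[Rough version of the main result]\label{rough}
Assume that all states are non-degenerate, and that the gas is either completely separable or not separable. Let $C_0$ be any initial cone, with $T\leqslant\infty$, and take any Cauchy data compatible with it. Then there are smooth data $(\rho,v,s)$ on all of $C_0$ such that
\begin{itemize}
\item[1)] $C_0$ is characteristic, and the data match the Cauchy data to all orders at $S_0$;
\item[2)] the transversal derivatives of every order, as determined by \eqref{euler}, are smooth on all of $C_0$;
\item[3)] both sets of data are attained by a smooth solution of \eqref{euler} on a neighborhood of $\Omega_0\cup C_0$ in $\mathcal K$.
\end{itemize}
\end{theorem}

\begin{remark}
Every cone has compatible Cauchy data (Remark \ref{cornerexists}). For these gases, therefore, every smooth motion of an embedded sphere is the motion of a sound front in a smooth flow.
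\end{remark}

\begin{remark}
Some hypothesis on the gas is necessary. The barotropic gas $p=\rho^\gamma$, $1<\gamma<3$, is non-degenerate, and the conclusion fails for it (Theorem \ref{sharp}). We do not decide every case of a separable gas that is not completely separable. The neighborhood in 3) may be thin. It cannot be all of $\mathcal K$ in general, because the Cauchy data may form a shock in their own domain of dependence.
\end{remark}

\subsection{Related works}

The closest work is that of Wang, Yu and Yu \cite[Theorem 2.8]{WYY}. They prescribe $s$ and the angular velocity $\vs$ on $C_0$, and recover the other unknowns and all their derivatives from a hierarchy of transport equations. They make three assumptions \cite[Remarks 2.6, 2.7 and 3.4]{WYY}:
\begin{itemize}
\item[(i)] equation \eqref{null} can be solved for one Riemann invariant, which excludes $\gamma=3$;
\item[(ii)] the nonlinear equation for the other invariant has a solution without vacuum up to time $T$;
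\item[(iii)] the quadratic equation for the first transversal derivative has a solution up to time $T$.
\end{itemize}
We keep their formulation of the problem and their hierarchy. Our main theorem does not need (i), and it shows that the free data can be chosen so that (ii) and (iii) hold for any $T$.

The characteristic problem for spherically symmetric barotropic flow was solved by Lisibach \cite{Lisibach}. Rendall \cite{Rendall} obtained solutions near the intersection of two characteristic hypersurfaces by reduction to a Cauchy problem. Existence near the full hypersurfaces is due to Luk \cite{Luk} for the vacuum Einstein equations, and to Cabet, Chru\'sciel and Tagne Wafo \cite{CCW} for a class of symmetric hyperbolic systems. For \eqref{euler}, a theorem of this kind with Sobolev estimates has been announced by Speck and Yu; see \cite[Theorem 1.4]{WYY}. It assumes the constraint, and bounds for the transversal derivatives. Our Theorem \ref{evolution} is a qualitative counterpart, proved by a variant of Rendall's method. The new content of Theorem \ref{rough} is the construction of data to which such theorems apply. For the role of null hypersurfaces in the maximal development of Euler flows, see Abbrescia and Speck \cite{AS}.

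Riccati equations along sound fronts are classical \cite{Thomas}. The effect of variable entropy on them in one dimension is studied in \cite{Chen,CY}. Removing an error by successive localized oscillations is the idea of Nash \cite{Nash} and Gromov \cite{Gromov}, and the drift created by fast loops is familiar from the theory of oscillatory differential equations \cite{KJ}. In general relativity, quadratic effects of rapidly varying null data were used by Christodoulou \cite{C09} to form trapped surfaces, and by Czimek and Rodnianski \cite{CR} to remove obstructions to characteristic gluing.

\subsection{A spherically symmetric example}

Take a constant state at rest on the cone $|x|=R(t)=1+ct$. By Lemma \ref{riccatilemma} below, $\Theta=\dv v$ satisfies $\dot\Theta+c\Theta/R+\G\Theta^2=0$ along each generator. Hence
\[
\Theta=\frac{\Theta_0}{R\,(1+c^{-1}\G\,\Theta_0\log R)} .
\]
If $\G>0$ and $\Theta_0<0$, assumption (iii) fails on a long cone.

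Now add to the data an oscillation of amplitude $\e$ and frequency $\e^{-1}$. It produces a mean force of size one in this equation. For a polytropic gas, we shall find that this force is a positive multiple of
\[
(1-k^2)\big((\gamma+1)k^2-(3-\gamma)\big),
\]
where $k/c$ is the ratio of the angular wave number to the time frequency. For $1<\gamma<3$, symmetric oscillations have $k=0$ and only hasten the blow-up. Oblique oscillations with $\frac{3-\gamma}{\gamma+1}<k^2<1$ oppose it. This range is non-empty for every $\gamma>1$.

\section{The equations on the cone and the precise statement of the result}

\subsection{Null data}

By \emph{null data} we mean smooth $(\rho,v,s)$ on $C_0$ satisfying \eqref{null}. They amount to a free choice of the state $U$ and of the part $\vs$ of $v$ tangent to $S_t$. The generator of $C_0$ is
\[
L=B+cN=\p_\perp+\vs,\qquad \p_\perp=\p_t+VN .
\]
Its flow is a family of diffeomorphisms $\Phi(t,\cdot):S_0\to S_t$ with $\Phi(0,\cdot)=\mathrm{id}$. We use $\Phi$ to regard functions on $C_0$ as functions of $(t,\vartheta)\in[0,T]\times S_0$. In these coordinates $L=\p_t$. Conversely, any such family $\Phi$ and any smooth $U(t,\vartheta)$ define null data, with
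\begin{equation}\label{vPhi}
v=L\Phi-cN .
\end{equation}

Let $h=\nas N$ be the second fundamental form of $S_t$, and $H=\tr h$. Let $\slashed g_{AB}=\p_A\Phi\cdot\p_B\Phi$ and $\ell=\frac12\log\det\slashed g_{AB}$. The function $L\ell$ does not depend on the chart. Since $LN=-\nas V+h\vs$, we have
\begin{equation}\label{alpha}
\alpha:=N\cdot L^2\Phi=\p_\perp V+2\vs(V)-h(\vs,\vs).
\end{equation}
In particular, $\alpha$ is a smooth function of $(t,\Phi,L\Phi)$.

Let $e_1,e_2$ be an orthonormal frame of $S_t$, and let $\Pi$ be the projection onto $TS_t$. The null data determine the quantities
\begin{equation}\label{quantities}
\begin{gathered}
q=\frac{Lp}{K},\qquad G=\frac{\nas p}{\rho},\qquad W=\frac{\Pi Lv+G}{c},\\
Z_A=N\cdot\nabla_{e_A}v,\qquad M_{AB}=e_B\cdot\nabla_{e_A}v,\qquad D=\tr M=L\ell-cH .
\end{gathered}
\end{equation}

\subsection{The constraint equation}

For a solution, the equation $Bp=-K\dv v$ and the normal part of the momentum equation read
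\[
Lp-cNp+K(N\cdot\nabla_Nv+D)=0,\qquad N\cdot Lv-cN\cdot\nabla_Nv+\rho^{-1}Np=0 .
\]
Divide the first by $K$ and the second by $c$, and add. The transversal derivatives cancel, leaving $q+c^{-1}N\cdot Lv+D=0$. By \eqref{vPhi}, this is the \emph{constraint}
\begin{equation}\label{constraint}
\C:=\omega(LU)+L\ell+\frac{\alpha}{c}-Hc=0 .
\end{equation}
It is the equation in assumption (ii), written without Riemann invariants.

\begin{lemma}\label{separable}
The gas is separable if and only if $d\omega\equiv0$. In that case $\omega=d(\phi-\log c)$, where $\phi=\log(a(s)\rho)$. If the gas is completely separable, then $(\phi,c)$ are global coordinates with range $\R\times(0,\infty)$, and all states are non-degenerate if and only if $P''$ never vanishes.
\end{lemma}

\begin{proof}
If $p=P(a\rho)$, then $dp/K=d\phi$. Conversely, if $d\omega\equiv0$, then $dp/K=d\phi$ for some $\phi$. As $\p_\rho\phi=1/\rho$, we can write $\phi=\log(a(s)\rho)$. The level curves of $\phi$ are connected and $p$ is constant on them, so $p=P(a\rho)$. The last claims follow from $c^2=a(s)P'(e^\phi)$ and $d(K-p)=e^{2\phi}P''(e^\phi)\,d\phi$.
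\end{proof}

\subsection{The Riccati equation}

We need the equation in assumption (iii) with its exact coefficients. Given null data and a function $z$ on $C_0$, put $\Theta=\frac12(z-q)$ and $y=\frac12(z+q)$, and define
\begin{equation}\label{riccati}
\begin{split}
\Ric[z]={}&Lz+\divs G+(\Theta-D)^2+(2\G-1)\Theta^2+\Theta\,L\log K\\
&+y\,(L\log c-D+cH)+2W\cdot Z+\tr M^2+c^{-1}(W-LN)\cdot G .
\end{split}
\end{equation}
Let $n$ denote the signed distance to $S_t$, positive outside.

\begin{lemma}\label{riccatilemma}
Suppose that $(\rho,v,s)$ is smooth near a point of $C_0$, satisfies \eqref{null}, and solves \eqref{euler} up to an error $O(n^2)$. Then $z=2\,\dv v+q$ satisfies $\Ric[z]=0$ there.
\end{lemma}

\begin{proof}
Extend $N=\nabla n$, $L=B+cN$ and the quantities \eqref{quantities} off $C_0$. Then $\nabla_NN=0$, $\Theta=\dv v$ and $y=\Theta+q$. We differentiate \eqref{euler} only once, so the error does not contribute on $C_0$. Writing $cN=L-B$ in \eqref{euler} gives
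\begin{gather*}
cNp=Ky,\qquad \nabla_Nv=(\Theta-D)N+W,\\
Nc=L\log c+(\G-1)\Theta,\qquad cN\log K=L\log K+(2\G-1)\Theta .
\end{gather*}
In particular $\rho^{-1}\nabla p=cyN+G$. The divergence of the momentum equation, $B\Theta+\tr(\nabla v)^2+\dv(cyN+G)=0$, becomes
\[
L\Theta+cNq+y\,Nc+cHy+\divs G+(\Theta-D)^2+2W\cdot Z+\tr M^2=0 .
\]
Since $[N,L]=(\Theta-D+Nc)N+W-LN$, we also have
\[
cNq=Ly+y\,L\log(K/c)+(\Theta-D+Nc)\,y+c^{-1}(W-LN)\cdot G-q\,cN\log K .
\]
Substituting this, and then the formulas for $Nc$ and $N\log K$, gives $\Ric[z]=0$.
\end{proof}

\subsection{The precise statement of the main theorem}

Write $Y=(\log\rho,v,s)\in\R^5$, and let $\mathring Y$ be the Cauchy data. Extend $\mathring Y$ smoothly to $\R^3$, constant outside a compact set, and solve \eqref{euler} for a short time. Then continue the result to a smooth function $Y^0$ on $[0,\infty)\times\R^3$ that is constant for large $|x|$. The Taylor series of $Y^0$ at $S_0$ depends only on $\mathring Y$.

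We call a function \emph{flat} if it vanishes to infinite order at $t=0$. Thus the Cauchy data are compatible with $C_0$ when $v^0\cdot N+c^0-V$ is flat on $C_0$. Only the condition of order zero is listed in \cite{WYY}, but all of them are needed for matching to all orders. Null data are \emph{compatible} if they differ from $Y^0|_{C_0}$ by a flat function.

\begin{definition}
Compatible null data are \emph{regular} if $\C=0$ and the problem $\Ric[z]=0$, $z|_{S_0}=2\,\dv\mathring v+q$, has a smooth solution on all of $C_0$.
\end{definition}

\begin{theorem}\label{evolution}
For any equation of state and any $T\leqslant\infty$, null data are regular if and only if they are the trace of a smooth solution of \eqref{euler}, with Cauchy data $\mathring Y$, on a neighborhood of $\Omega_0\cup C_0$ in $\mathcal K$. Two such solutions agree near $\Omega_0\cup C_0$.
\end{theorem}

\begin{theorem}[Main theorem]\label{main}
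Let $C_0$ be an initial cone with $T\leqslant\infty$, and let $\mathring Y$ be compatible with it. Assume one of the following:
\begin{itemize}
\item[(A)] the gas is completely separable and $P''$ never vanishes;
\item[(B)] the states of $\mathring Y$ on $S_0$ lie in a connected open set $\OO$ of non-degenerate states, and $d\omega\not\equiv0$ on $\OO$.
\end{itemize}
Then there are regular data on $C_0$. Moreover, let $\delta(t)>0$ be any continuous function.
\begin{itemize}
\item[1)] In case (A), let $\bar v$ be any smooth velocity on $C_0$ such that $\bar v\cdot N<V$ and $\bar v-v^0$ is flat. The regular data can be chosen with $\vs=\Pi\bar v$ and $|v-\bar v|<\delta(t)$.
\item[2)] In case (B), suppose that $\{d\omega\neq0\}$ is dense in $\OO$. Let $\bar Y$ be any compatible null data with states in $\OO$. The regular data can be chosen with $|Y-\bar Y|<\delta(t)$.
\end{itemize}
\end{theorem}

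Theorem \ref{rough} follows from these two theorems and Lemma \ref{separable}. Note that $\bar Y$ need not satisfy the constraint. For data that do, such as those of \cite{WYY}, the approximation is stronger.

\begin{theorem}\label{holder}
Let $T<\infty$ and $0<\beta<1$. Compatible null data with $\C=0$ and non-degenerate states are limits in $C^\beta(C_0)$ of regular data.
\end{theorem}

\begin{theorem}[Obstructions]\label{sharp}
\leavevmode
\begin{itemize}
\item[1)] If some non-degenerate state has $\G>0$, then Theorem \ref{holder} is false in $C^1(C_0)$.
\item[2)] Let $p=A(s)\rho^\gamma$ with $A>0$ and $1<\gamma<3$, and let $\mathring Y$ be a constant state at rest. There is a compatible cone with $T=\infty$ that has the following property. For each $A_0>0$ there is $T_*<\infty$ such that no compatible null data satisfy $\C=0$ and $A(s)\geqslant A_0$ on $[0,T_*]$. In particular, the conclusion of Theorem \ref{rough} fails if $\inf A>0$.
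\item[3)] Let $p=a(s)\rho$, and replace the cone by a plane front in $\mathbb T^2\times\R$ moving at constant speed. For every $T>0$, some compatible Cauchy data admit no regular data.
\end{itemize}
\end{theorem}

Part 2) also shows that, for $A=e^s$, one cannot prescribe the entropy freely on a long cone, however $\vs$ is chosen. Our construction of regular data works unchanged for periodic plane fronts. Part 3) therefore shows that the condition on $P''$ cannot be dropped in that setting. We do not know whether it can be dropped for spheres.

\section{Determine the jets and the solution near $C_0$}

Write \eqref{euler} as $\mathcal E(Y):=\p_tY+A^i(Y)\p_iY=0$. This system has a smooth positive symmetrizer $A^0(Y)$. The eigenvalues of $\xi_iA^i$ are $v\cdot\xi$, with multiplicity three, and $v\cdot\xi\pm c|\xi|$.

\subsection{The jets}

The following is the hierarchy of \cite[Section 3]{WYY}, in Cartesian form.

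\begin{lemma}\label{jets}
Regular data $Y_0$ extend to a formal solution $\sum_jY_jn^j/j!$ of \eqref{euler}, with $Y_j\in C^\infty(C_0)$ and with $Y_j-\p_n^jY^0|_{C_0}$ flat for every $j$.
\end{lemma}

\begin{proof}
Use the coordinates $(t,\vartheta,n)$ given by $x=\Phi+nN$. The system becomes
\[
\mathcal A\,\p_nY+\p_tY+\mathcal B^A\p_AY=0,\qquad \mathcal A=N_iA^i-V .
\]
On $C_0$, zero is a simple eigenvalue of $\mathcal A$, with eigenvector $\mathbf r=(c^{-1},N,0)$. Let $\mathbf l$ be the left eigenvector with $\mathbf l\mathbf r=1$. Differentiating the eigenvalue $v\cdot\xi+c|\xi|$ in $\xi$ gives $\mathbf lA^i\mathbf r=v^i+cN^i$. Hence $\mathbf l\mathcal B^A\mathbf r=L\vartheta^A=0$.

Applying $\p_n^j$ at $n=0$ gives $\mathcal AY_{j+1}+F_j=0$. For $j\geqslant1$, the term $F_j$ is the sum of $(\p_t+\mathcal B^A\p_A)Y_j$ and of an expression in $Y_0,\dots,Y_j$ and the tangential derivatives of $Y_0,\dots,Y_{j-1}$. This expression is affine in $Y_j$ when $j\geqslant2$. The equation is solvable if and only if $\mathbf lF_j=0$, and it then determines $Y_{j+1}$ up to a term $\tau_{j+1}\mathbf r$.

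The condition $\mathbf lF_0=0$ is the constraint. For $j\geqslant1$, the condition $\mathbf lF_j=0$ expresses $L\tau_j$ as a polynomial in $\tau_j$ with known smooth coefficients.

For $j=1$, the quantity $z=2\,\dv v+q$ equals $2\tau_1$ plus a known function. By Lemma \ref{riccatilemma}, every local solution of $\mathbf lF_1=0$ solves $\Ric[z]=0$. There is such a solution through any value at any point, so these two ordinary differential equations coincide. By regularity, $\tau_1$ exists on all of $C_0$. For $j\geqslant2$ the equation is linear, so $\tau_j$ exists on all of $C_0$ as well.

At each stage we take the initial value of $\tau_j$ from $Y^0$. By induction, $\p_n^jY^0$ satisfies the same equations as $Y_j$ up to flat errors, so the difference is flat.
\end{proof}

\begin{remark}\label{cornerexists}
Take null data with $\C=0$ near $S_0$, and any smooth initial values for $z$ and for $\tau_2,\tau_3,\dots$ The same recursion gives a formal solution for a short time. By Borel's lemma, its restriction to $t=0$ is the Taylor series of some Cauchy data. These are compatible with $C_0$, and the null data are compatible with them. Such null data exist on any cone, because \eqref{constraint} is locally solvable starting from any state where $\omega\neq0$.
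\end{remark}

\subsection{Proof of Theorem \ref{evolution}}

The trace of a smooth solution is regular, by \eqref{constraint} and Lemma \ref{riccatilemma}. For the other assertions, first let $T<\infty$.

\emph{Existence.} Let $\chi$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. If $\delta_j\to0$ fast enough, the Borel sum
\[
Y_a=Y^0+\sum_j\chi(n/\delta_j)\,\frac{n^j}{j!}\,\big(Y_j-\p_n^jY^0|_{C_0}\big)
\]
converges in $C^\infty$. By Lemma \ref{jets}, $Y_a-Y^0$ is flat, and $\mathcal E(Y_a)$ vanishes to infinite order both on $C_0$ and at $t=0$. Therefore
\[
f_\eta=\mathbf 1_{\mathcal K}\,\big[1-(1-\chi(n/\eta))(1-\chi(t/\eta))\big]\,\mathcal E(Y_a)
\]
is smooth, and tends to zero in $C^\infty$ as $\eta\to0$. We solve the Cauchy problem
\[
\mathcal E(Y)=\mathcal E(Y_a)-f_\eta,\qquad Y|_{t=0}=Y_a|_{t=0}.
\]
By the local theory of symmetrizable systems \cite[Chapter 2]{Majda}, there is a smooth solution, which persists as long as $w=Y-Y_a$ is bounded in $H^3$. We have
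\[
\p_tw+A^i(Y_a+w)\p_iw=-\big(A^i(Y_a+w)-A^i(Y_a)\big)\p_iY_a-f_\eta .
\]
While $\|w\|_{H^3}\leqslant1$, the energy estimate gives $\|w(t)\|_{H^3}\leqslant C\int_0^t(\|w\|_{H^3}+\|f_\eta\|_{H^3})$, with $C$ independent of $\eta$. By Gronwall's inequality, $Y$ exists on $[0,T]$ when $\eta$ is small.

Outside $\mathcal K$ we have $|\p_tw+A^i(Y_a)\p_iw|\leqslant C|w|$. With all matrices evaluated at $Y_a$, this gives
\[
\frac{d}{dt}\int_{\R^3\setminus\Omega_t}A^0w\cdot w\leqslant\int_{S_t}A^0(N_iA^i-V)w\cdot w+C\int_{\R^3\setminus\Omega_t}|w|^2 .
\]
By \eqref{null}, the eigenvalues of $N_iA^i-V$ are $0$, $-c$ and $-2c$, so the boundary term is non-positive. Thus $w=0$ outside $\mathcal K$, and $Y$ has the prescribed trace and jets on $C_0$. Inside $\mathcal K$, it solves \eqref{euler} wherever $|n|<\eta$ or $t<\eta$.

\emph{Uniqueness.} Consider two solutions on the collar $-\eta e^{-\Lambda t}\leqslant n\leqslant0$. Near $C_0$ we have $v\cdot N+c\leqslant V+C|n|$, while the inner boundary of the collar has normal speed $V+\Lambda|n|$. Take $\Lambda\geqslant C$ and $\eta$ small. In the energy estimate for the difference, the inner boundary term then has the good sign, as above. The difference vanishes on $C_0$ and at $t=0$, hence in the collar. Near the interior of $\Omega_0$ we use the usual local uniqueness.

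If $T=\infty$, apply this to each truncation $\{t\leqslant j\}$. By uniqueness the solutions fit together on a collar whose width may shrink with $t$. \qed

\section{Solve the constraint on the whole cone}

In this section $T<\infty$.

\subsection{An averaging lemma}

Fix $\psi\in C^\infty(S_0)$. A \emph{profile} is a smooth function of $(t,\vartheta,\theta)$, and possibly of further parameters, that is $2\pi$-periodic in $\theta$. Its mean in $\theta$ is written $\av{\cdot}$. A profile defines a function on $[0,T]\times S_0$ through the substitution
\[
\theta=\big(t+\psi(\vartheta)\big)/\e ,
\]
and $L$ then acts on it as $\p_t+\e^{-1}\p_\theta$. We write $f=O_*(\e^j)$ if, for every $i\geqslant0$, the derivatives of $f$ of order $i$ are $O(\e^{j-i})$. We use classical averaging in the following form.

\begin{lemma}\label{averaging}
Let $F(t,\vartheta,\theta,r,\e)$ be a profile that is independent of $\theta$ near $t=0$. Suppose that the problem $\p_t\bar r=\av F(t,\vartheta,\bar r,0)$, $\bar r|_{t=0}=0$, has a solution on $[0,T]\times S_0$. Then, for small $\e$, so does the problem $Lr=F$, $r|_{t=0}=0$. Its solution satisfies
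\[
r=\bar r+\e r_1+\e^2r_2+O_*(\e^3),\qquad \p_\theta r_1=(F-\av F)\big|_{r=\bar r,\ \e=0},
\]
where $r_1,r_2$ are profiles. If a smooth function of $(t,\vartheta,r)$ of size $O(\e)$ is added to the right side, the solution still exists on $[0,T]\times S_0$.
\end{lemma}

\begin{proof}
Insert $r_a=\bar r+\e r_1+\e^2r_2+\e^3r_3$ and expand in $\e$. Order zero gives the formula for $\p_\theta r_1$. For $j=1,2$, order $j$ gives
\[
\p_\theta r_{j+1}+\p_tr_j=(\p_rF)\,r_j+(\text{known profile}).
\]
The mean of this equation is a linear equation for $\av{r_j}$, which we solve with zero initial value. The rest of it determines $r_{j+1}-\av{r_{j+1}}$. Take $\av{r_3}=0$.

The $r_j$ are independent of $\theta$ near $t=0$, so $r_a|_{t=0}=0$. The residual is $O_*(\e^3)$, and $\p_rF$ is bounded. Gronwall's inequality gives existence, and $r-r_a=O(\e^3)$. The operators $\e L$ and $\e\p_A$ map profiles to profiles. Applying them repeatedly to the equation for $r-r_a$, and using Gronwall's inequality again, gives $r-r_a=O_*(\e^3)$. With an added term of size $O(\e)$, the first Gronwall estimate gives $r-r_a=O(\e)$, which is enough for existence.
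\end{proof}

\subsection{Removing the error in the constraint}

On the set where $\omega\neq0$, fix a smooth vector field $E$ with $\omega(E)=1$.

\begin{proposition}\label{fixconstraint}
Let $\OO$ be a connected open set on which $\omega$ never vanishes and $d\omega\not\equiv0$. Take null data with states in $\OO$ such that $\C=0$ for $t\leqslant t_0$, and let $0<t'<t_0$. Then there are null data with states in $\OO$, unchanged for $t\leqslant t'$, such that $\C=0$ everywhere. If $\{d\omega\neq0\}$ is dense in $\OO$, they can be chosen arbitrarily close to the given data in $C^0(C_0)$.
\end{proposition}

\begin{proof}
Write $\C$, as a function of $(t,\vartheta)$, as a finite sum of functions $f$. Each $f$ is to vanish for $t\leqslant t_0$ and to be compactly supported in a rectangular chart $(\vartheta^1,\vartheta^2)$. We remove these one after another. So it suffices, given any null data $(\Phi,U)$ with states in $\OO$ and one such $f$, to construct data with $\C_\e=\C-f$ exactly. Take $\psi=\vartheta^1$ in the chart.

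\emph{Step 1. Loops of states.} Since $\OO$ is connected, for each $U_*\in\OO$ there is a smooth path $\beta:[0,1]\to\R^2$ with the following properties: $\beta(0)=0$, the path $U_*+\beta$ lies in $\OO$, and $d\omega(\beta',E)\neq0$ at some point of that path. The same $\beta$ works for all states near $U_*$.

By compactness, we can choose finitely many paths $\beta_i$ and cutoffs $0\leqslant\chi_i(t,\vartheta)\leqslant1$, supported in the chart and in $\{t>t'\}$, as follows. The path $\beta_i$ works for $U(t,\vartheta)$ on the support of $\chi_i$, and at each point of $\operatorname{supp}f$ some $\chi_i$ equals $1$. Let $\zeta_i$ be smooth functions with range $[0,1]$, supported in disjoint compact subintervals of $(-\pi,\pi)$. For $0<\nu\leqslant1$, define the profile
\[
\Gamma_0=U+\sum_i\beta_i\big(\chi_i\,\zeta_i(\theta/\nu)\big),\qquad|\theta|\leqslant\pi .
\]
It runs out and back along each path, and it equals $U$ for $\nu\pi\leqslant|\theta|\leqslant\pi$.

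For small $|r|$, let $\Gamma=\Gamma_0+R\,E(\Gamma_0)$, where $R(t,\vartheta,\theta,r)$ solves the scalar differential equation
\begin{equation}\label{Gamma}
\omega_\Gamma(\p_\theta\Gamma)=\omega_{\Gamma_0}(\p_\theta\Gamma_0),\qquad R|_{\theta=-\pi}=r .
\end{equation}
When $r=0$ the solution is $R=0$, so it exists for small $|r|$. The equation is invariant under reparametrization. On each excursion, $R$ is therefore a function of the argument of $\beta_i$, and it returns to the value $r$. Hence $\Gamma$ is a profile, and changing $\nu$ only rescales $\theta$.

Put $\mu=\omega(\p_r\Gamma)$. At $r=0$ we have $\mu=\p_rR>0$ and $\p_r\Gamma=\mu E$. By \eqref{Gamma}, $\omega(\p_\theta\Gamma)$ does not depend on $r$, so
\[
\p_\theta\mu=d\omega(\p_\theta\Gamma,\p_r\Gamma)=\mu\,d\omega(\p_\theta\Gamma_0,E)\qquad\text{at }r=0 .
\]
Thus $m=\mu^{-1}|_{r=0}$ satisfies $\av{(\p_\theta m)^2}>0$ on $\operatorname{supp}f$.

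\emph{Step 2. The matching change of area.} The loop $\Gamma_0$ retraces itself, so $\omega$ integrates to zero along it. We may therefore define profiles $\lambda$ and $\lambda_1$ by
\[
\p_\theta\lambda=-\omega(\p_\theta\Gamma_0),\qquad \av{e^\lambda}=1,\qquad \lambda_1=\frac{f\,m}{\av{(\p_\theta m)^2}},
\]
with $\lambda_1=0$ off $\operatorname{supp}f$. Let $\xi_0,\xi_1$ be the profiles of mean zero with
\[
\p_\theta\xi_0=e^\lambda-1,\qquad \p_\theta\xi_1=e^\lambda(\lambda_1+\lambda_*-\xi_0\,\p_1\ell)-\p_1\xi_0 .
\]
Here $\lambda_*(t,\vartheta)$ is chosen so that the last right side has mean zero. Both $\xi_0$ and $\xi_1$ vanish off the supports of the $\chi_i$. Set
\[
\Xi=(\vartheta^1+\e\xi_0+\e^2\xi_1,\ \vartheta^2),\qquad \Phi_\e(t,\vartheta)=\Phi(t,\Xi).
\]
The derivative of $\Xi^1$ in $\vartheta^1$ is $e^\lambda+\e(\p_1\xi_0+\p_\theta\xi_1)+\e^2\p_1\xi_1$. This is positive for small $\e$, so $\Xi$ is a diffeomorphism of $S_0$ for each $t$. Taking the logarithm of the Jacobian gives
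\[
\ell_\e=\ell+\lambda+\e(\lambda_1+\lambda_*)+\e^2(\text{profile}),\qquad
L\Phi_\e=L\Phi+(e^\lambda-1)\p_1\Phi+\e\,(\text{profile}).
\]

\emph{Step 3. The equation for $r$.} Put $U_\e=\Gamma(t,\vartheta,\theta,r)$, where $r(t,\vartheta)$ is unknown. In $\omega(LU_\e)+L\ell_\e$ the terms of order $\e^{-1}$ cancel, by \eqref{Gamma}. So the equation $\C_\e=\C-f$ has the form $Lr=F$ of Lemma \ref{averaging}, with
\[
F|_{\e=0}=\frac1\mu\Big[\C-f-\omega(\p_t\Gamma)-\p_t\ell-\p_t\lambda-\frac{\tilde\alpha}{c(\Gamma)}+Hc(\Gamma)\Big]-\frac{\p_\theta\lambda_2}{\mu},
\]
where $\lambda_2$ denotes the coefficient of $\e$ in $\ell_\e$, and $\tilde\alpha$ is \eqref{alpha} evaluated at $L\Phi+(e^\lambda-1)\p_1\Phi$.

Step 2 realizes any profile supported in $\operatorname{supp}f$ as $\lambda_2$, up to a function of $(t,\vartheta)$. \emph{We carry it out with $\p_\theta\lambda_1$ in the place of $\lambda_1$}, so that $\lambda_2=\p_\theta\lambda_1+\lambda_*$. After an integration by parts, the mean of the last term of $F|_{\e=0}$ is
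\begin{equation}\label{drift}
-\av{\mu^{-1}\p_\theta^2\lambda_1}=f\,\frac{\av{\p_\theta\mu^{-1}\,\p_\theta m}}{\av{(\p_\theta m)^2}} .
\end{equation}
This does not depend on $\nu$, and it equals $f$ at $r=0$.

The first term of $F|_{\e=0}$ and its $r$-derivative are bounded uniformly in $\nu$. For $|\theta|\geqslant\nu\pi$ we have $\Gamma=U+rE(U)$. There $\lambda$ is independent of $\theta$, and the normalization $\av{e^\lambda}=1$ gives $\lambda,\p_t\lambda=O(\nu)$. At $r=0$, the first term therefore equals $-f+O(\nu)$ on this part of the period. Together with \eqref{drift}, this shows that
\[
\av F\big|_{r=\e=0}=O(\nu),\qquad \p_r\av F\big|_{\e=0}=O(1),
\]
on a range of $r$ that is independent of $\nu$. So for small $\nu$ the averaged problem has a solution $\bar r=O(\nu)$ on $[0,T]$.

Fix such a $\nu$. For small $\e$, Lemma \ref{averaging} gives an exact solution $r$. The data $(\Phi_\e,U_\e)$ have states in $\OO$ and satisfy $\C_\e=\C-f$. For $t\leqslant t'$ we have $\Xi=\mathrm{id}$, and $r=0$ by uniqueness, so the data are unchanged there.

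Finally, suppose that $\{d\omega\neq0\}$ is dense. Then the paths $\beta_i$ can be given length at most $\eta$, for any $\eta>0$. Each excursion returns to its starting point, so $\Gamma_0-U$ and $\lambda$ are $O(\eta)$. Choosing $\eta$, then $\nu$, then $\e$ small makes $U_\e-U$, $\Phi_\e-\Phi$ and $L\Phi_\e-L\Phi$ uniformly small.
\end{proof}

\section{Solve the Riccati equation on the whole cone}

We assume $T<\infty$ until Section \ref{proofmain}.

\subsection{The mean effect of one oscillation}

For a vector $u$ tangent to the plane of states, and for $k>0$, define
\begin{equation}\label{S}
\begin{gathered}
\varpi=\frac{dp(u)}{K},\qquad \sigma=\frac{dK(u)}{K}-(2\G-1)\varpi,\\
\mathcal S(u,k)=\frac{\varpi}{4}\Big[(1-k^2)(2-\G-\G k^2)\,\varpi-(1+k^2)\,\sigma\Big].
\end{gathered}
\end{equation}

\begin{lemma}\label{onewave}
Let $(\Phi,U)$ be null data with $\C=0$ and $\omega\neq0$, and let $z$ be smooth. Let $u(t,\vartheta)\in\R^2$ be smooth and compactly supported in $\{t>t'\}$, $t'>0$, and in a chart where $d\psi\neq0$. Put $\kk=c\nas\psi$ and $k=|\kk|$. For small $\e$ there are null data $(\Phi_\e,U_\e)$ and a smooth function $z_\e$, all unchanged for $t\leqslant t'$, such that
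\begin{equation}\label{onewaveeq}
\C_\e=0,\qquad \Ric_\e[z_\e]=\Ric[z]+\mathcal S(u,k)
\end{equation}
as functions of $(t,\vartheta)$. The data change by $O(\e)$ in $C^0(C_0)$ and by $O(1)$ in $C^1(C_0)$, and $\slashed g_{AB}$ changes by $O(\e)$. If $\omega(u)=0$, then $\Phi_\e=\Phi$.
\end{lemma}

\begin{proof}
\emph{Step 1. The data.} Let $b=-\omega(u)$ and $\mathbf e=c\kk/k^2$, so that $d\psi(\mathbf e)=1$. In the chart, set
\[
\Phi_\e=\Phi(t,\vartheta-\e^2b\cos\theta\,\mathbf e),\qquad U_\e=U+\e u\sin\theta+rE(U).
\]
Then
\[
\ell_\e=\ell+\e b\sin\theta+O_*(\e^2),\qquad L\Phi_\e=L\Phi+\e b\sin\theta\,\mathbf e+O_*(\e^2),
\]
while $N$ and $H$ change by $O_*(\e^2)$. The equation $\C_\e=0$ has the form $Lr=F$, with
\[
F|_{r=\e=0}=-\C-(\omega(u)+b)\cos\theta=0 .
\]
By Lemma \ref{averaging}, it has a solution $r=\e r_1(t,\vartheta)+\e^2r_2+O_*(\e^3)$, where $r_1$ does not depend on $\theta$. The first derivatives of $r$ are thus $O(\e)$. This proves the stated bounds. Also $r=0$ for $t\leqslant t'$.

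\emph{Step 2. First derivatives.} Since $dc(u)/c=\varpi+b$, formula \eqref{vPhi} shows that the oscillating part of $v_\e$ at order $\e$ is $\e\sin\theta\,\big(b\,\mathbf e-c(\varpi+b)N\big)$. We look for $z_\e$ in the form
\[
z_\e=z-k^2\varpi\cos\theta+\tilde r .
\]
When $\tilde r=0$, each of the following quantities $X$ becomes $X+X_1\cos\theta+O(\e)$:
\begin{align*}
q_1&=\varpi, & (L\log c)_1&=\varpi+b, & (L\log K)_1&=(2\G-1)\varpi+\sigma,\\
G_1&=c\varpi\kk, & W_1&=(\varpi+b/k^2)\kk, & Z_1&=-(\varpi+b)\kk,\\
D_1&=b, & M_1&=b\,\kk\otimes\kk/k^2, & (LN)_1&=0,\\
\Theta_1&=-\tfrac12(1+k^2)\varpi, & y_1&=\tfrac12(1-k^2)\varpi .
\end{align*}

\emph{Step 3. The divergence term.} In coordinates, $\divs G=e^{-\ell}\p_A(e^\ell G^A)$. By Step 1, there is a profile $J$ such that
\[
e^{\ell_\e}G_\e^A=e^\ell(G^A+G_1^A\cos\theta)+\e J^A+O_*(\e^2).
\]
We also have $e^{-\ell_\e}=e^{-\ell}(1-\e b\sin\theta)+O(\e^2)$ and $d\psi(G_1)=k^2\varpi$. Hence
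\begin{align*}
(\divs G)_\e={}&-\e^{-1}k^2\varpi\sin\theta+\divs G+bk^2\varpi\sin^2\theta\\
&+(\divs G_1)\cos\theta+e^{-\ell}d\psi(\p_\theta J)+O(\e).
\end{align*}
The term of order $\e^{-1}$ cancels the one in $Lz_\e$. The two explicit terms on the second line have mean zero, and so does the term $-\p_t(k^2\varpi)\cos\theta$ in $Lz_\e$.

\emph{Step 4. The mean.} It follows that the second equation of \eqref{onewaveeq} has the form $L\tilde r=\tilde F(t,\vartheta,\theta,\tilde r)+O(\e)$, where $\tilde F$ is a profile and the error is uniform for bounded $\tilde r$. We compute the mean of $\Ric_\e[z_\e]-\Ric[z]$ at $\tilde r=0$, up to $O(\e)$. Terms linear in $\cos\theta$ drop out, and $\av{\cos^2\theta}=\av{\sin^2\theta}=\frac12$. By \eqref{riccati}, twice this mean is
\begin{align*}
&(\Theta_1-b)^2+(2\G-1)\Theta_1y_1+\Theta_1\sigma+y_1\varpi\\
&\qquad-2(b+k^2\varpi)(b+\varpi)+b^2+(b+k^2\varpi)\varpi+bk^2\varpi .
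\end{align*}
All terms containing $b$ cancel. What remains is
\[
\frac{\varpi^2}{4}\Big[(1+k^2)^2-(2\G-1)(1-k^4)+2(1-k^2)-4k^2\Big]-\frac{1+k^2}{2}\,\varpi\sigma=2\,\mathcal S(u,k).
\]
Thus $\av{\tilde F}=0$ at $\tilde r=0$. The last assertion of Lemma \ref{averaging} gives a smooth solution $\tilde r$ on $[0,T]\times S_0$. It vanishes for $t\leqslant t'$.
\end{proof}

\begin{lemma}\label{signs}
At a state where $d(K-p)\neq0$, the function $\mathcal S(u,k)$ takes both signs. In case (A), it does so with $\omega(u)=0$.
\end{lemma}

\begin{proof}
For $u=\rho\p_\rho$ we have $\varpi=1$ and $\sigma=0$. So if $\sigma$ is not the zero linear form, then $\varpi$ and $\sigma$ are independent, and the claim is clear.

Suppose that $\sigma$ is the zero form. Since $d(K-p)(u)/K=2(\G-1)\varpi+\sigma$, we then have $\G\neq1$. Hence $(1-k^2)(2-\G-\G k^2)$ changes sign at $k=1$, and any $u$ with $\varpi\neq0$ will do.

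In case (A), $K$ is a function of $p$, so $\sigma=0$. The vector field $u=\p_\phi+c\,\p_c$, in the coordinates of Lemma \ref{separable}, has $\varpi=1$ and $\omega(u)=0$.
\end{proof}

\subsection{Removing the blow-up}

\begin{proposition}\label{fixriccati}
Take compatible null data with $\C=0$ and non-degenerate states. Suppose that they are regular on $[0,t_0]$, and let $0<t'<t_0$ and $0<\beta<1$. Then there are regular data on $[0,T]$, unchanged for $t\leqslant t'$, and arbitrarily close to the given data in $C^\beta(C_0)$. In case (A), $\vs$ can be left unchanged.
\end{proposition}

\begin{proof}
Fix $t''\in(t',t_0)$. Let $z$ be any smooth function on $[0,T]\times S_0$ that equals the solution of the Riccati problem for $t\leqslant t''$. Then $F=\Ric[z]$ vanishes for $t\leqslant t''$.

By Lemma \ref{signs} and compactness, there is a finite partition $\sum_i\chi_i^2=1$ of $[0,T]\times S_0$, subordinate to charts, with the following property. For each $i$ there are functions $\psi_i^\pm$ on $S_0$ and smooth vector fields $u_i^\pm$ on the plane of states such that
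\begin{equation}\label{open}
d\psi_i^\pm\neq0,\qquad \pm\mathcal S_i^\pm>0\quad\text{on }\operatorname{supp}\chi_i,\qquad\text{where }\ \mathcal S_i^\pm=\mathcal S\big(u_i^\pm(U),c|\nas\psi_i^\pm|\big).
\end{equation}
These conditions persist under uniformly small changes of $U$ and $\slashed g_{AB}$.

Let $\chi(t)$ vanish near $[0,t']$ and equal $1$ for $t\geqslant t''$. Let $\Lambda>\sup|F|$, and set
\[
f_i^+=\chi\chi_i\sqrt\Lambda,\qquad f_i^-=\chi\chi_i\sqrt{\Lambda+F},\qquad\text{so that}\quad F+\sum_i\big((f_i^+)^2-(f_i^-)^2\big)=0 .
\]
Apply Lemma \ref{onewave} once for each pair $(i,\pm)$, with
\[
\psi=\psi_i^\pm,\qquad u=f_i^\pm\,|\mathcal S_i^\pm|^{-1/2}\,u_i^\pm(U).
\]
Here $U$ and $\mathcal S_i^\pm$ are computed from the data obtained at the previous step. Since $\mathcal S$ is quadratic in $u$, this step adds exactly $\pm(f_i^\pm)^2$ to $\Ric[z]$. After the last step, $\Ric[z]=0$.

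By interpolation, each step changes the data by $O(\e^{1-\beta})$ in $C^\beta$. We choose each $\e$ in turn, small enough to preserve \eqref{open} and non-degeneracy, and to keep the total change as small as required. In case (A), we take for $u_i^\pm$ the field $\p_\phi+c\,\p_c$. Then $\Phi$, and hence $\vs$, never changes.
\end{proof}

The Riccati problem is always solvable for a short time, so Theorem \ref{holder} follows.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Compatible null data exist: take the state and the angular velocity of $Y^0$ near $t=0$, and continue them smoothly. In case (B) we can keep their states in $\OO$. When no target $\bar v$ or $\bar Y$ is prescribed, we use these data as the target.

\emph{The constraint in case (A).} The velocity $\bar v$ determines $\Phi$ and $c=V-\bar v\cdot N>0$. By Lemma \ref{separable}, the constraint reads
\begin{equation}\label{quadrature}
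L(\phi-\log c+\ell)=Hc-\frac{\alpha}{c}.
\end{equation}
Everything here except $\phi$ is known. So $\phi$ is found on all of $C_0$ by one integration, starting from its value on $S_0$. Every pair $(\phi,c)$ with $c>0$ is a state. The resulting data are compatible, because $Y^0$ satisfies \eqref{quadrature} up to a flat error.

\emph{The constraint in case (B), for $T<\infty$.} For compatible null data, $\C$ is flat. For a short time, solve $\C=0$ for the state $U+rE(U)$, with $\Phi$ fixed and $r|_{t=0}=0$. The solution $r$ is flat. Cutting it off near $t=0$ gives compatible data, uniformly as close to the target as we wish, with $\C=0$ near $t=0$. Now apply Proposition \ref{fixconstraint}.

In both cases, Proposition \ref{fixriccati} completes the proof when $T<\infty$.

\emph{Infinite cones.} Suppose that we have regular data on $[0,j]$, for an integer $j\geqslant1$. Keep them for $t\leqslant j-\frac14$, and continue them as null data up to time $j+1$, with states in $\OO$ in case (B). For assertions 1) and 2), make this continuation by interpolating to the target on $[j-\frac14,j]$. In case (A) we interpolate $v$, and in case (B) we interpolate $(U,\vs)$.

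Restore the constraint, by \eqref{quadrature} or by Proposition \ref{fixconstraint} with $t'=j-\frac13$. Then apply Proposition \ref{fixriccati} with $t'=j-\frac12$. This gives regular data on $[0,j+1]$, unchanged on $[0,j-\frac12]$. The data stabilize on every bounded interval, and their limit is regular on $C_0$.

Each time $t$ is affected by at most two steps. For 1) and 2), we make the error of the step that reaches time $j$ smaller than $\frac12\min_{[0,j+1]}\delta$. For 2), we also make it smaller than half the distance from the target states on $[0,j+1]$ to the complement of $\OO$. The interpolated states then stay in $\OO$, and the stated bounds hold. \qed

\section{Obstructions}

We prove Theorem \ref{sharp}. All three parts use the identity
\[
\frac{d}{dt}\int_{S_t}f=\int_{S_t}(Lf+f\,L\ell).
\]

\subsection{Perturbations that are small in $C^1$}

Take a constant non-degenerate state at rest, with $\G>0$, on the cone $|x|=1+ct$, $0\leqslant t\leqslant T$. The coefficient of $z^2$ in \eqref{riccati} is $\G/2$. Apart from $\divs G$, which integrates to zero over $S_t$, the coefficients involve only the data and their first derivatives. So, for regular data in a fixed small $C^1$-neighborhood of the constant data, $I=\int_{S_t}z$ satisfies
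\[
I'\leqslant-c_0I^2+C .
\]
The constants $c_0,C>0$ depend only on the neighborhood. By Remark \ref{cornerexists}, the constant data are compatible with Cauchy data for which $z|_{S_0}=-\Lambda$, for any $\Lambda$. When $\Lambda$ is large, $I$ must reach $-\infty$ before time $T$. Hence the neighborhood contains no regular data.

\subsection{Entropy factor bounded below}

Let $S_t$ be the sphere $|x|=R(t)$. Here $R$ is smooth and concave on $[0,\infty)$, with $1\leqslant R\leqslant2$ and $R=1+\mathring ct$ near $t=0$. This cone is compatible with the state at rest. Whatever $\vs$ may be, we have
\[
H=2/R\geqslant1,\qquad \alpha=\ddot R-|\vs|^2/R\leqslant0 .
\]
For this gas $\omega=d\log m$, where
\[
m=\frac{p^{1/\gamma}}{c}=\gamma^{-\frac1{\gamma-1}}A^{-\frac1{\gamma(\gamma-1)}}c^{1/\kappa},\qquad \kappa=\frac{\gamma-1}{3-\gamma}>0 .
\]
If $A\geqslant A_0$, then $c\geqslant c_0m^\kappa$ for some $c_0>0$. By \eqref{constraint} and Jensen's inequality,
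\[
\frac d{dt}\int_{S_t}m=\int_{S_t}m\Big(Hc-\frac\alpha c\Big)\geqslant c_0(16\pi)^{-\kappa}\Big(\int_{S_t}m\Big)^{1+\kappa}.
\]
So $\int_{S_t}m$ becomes infinite by a time that depends only on $A_0$, $\gamma$ and the initial state.

\subsection{Pressure linear in the density}

Here $K=p$, $\G=1$, $H=0$, $LN=0$ and $Z=-\nas c$. Put $\lambda=L\log c$. The constraint reads $\lambda=q+D$. On a plane we have $\divs(L\vs)=LD+\tr M^2$ and $cW=L\vs+G$. Using also $\log\rho=\log p-2\log c$, we can rewrite $\Ric[z]=0$ as
\[
L(\lambda-2y)=(y-\lambda)^2+y^2+\rho^{-1}\divs(\rho cW).
\]
Moreover $L\log\rho+L\ell=-\lambda$. Let $J=\int_{S_t}\rho$ and $I=\int_{S_t}\rho(\lambda-2y)$. Then $J'=-\int_{S_t}\rho\lambda$, so $I+J'=-2\int_{S_t}\rho y$. The Cauchy--Schwarz inequality gives
\[
I'=2\int_{S_t}\rho y^2\geqslant\frac{(I+J')^2}{2J},\qquad\text{and hence}\qquad \Big(\frac IJ\Big)'\geqslant\frac{I^2+J'^2}{2J^2}\geqslant\frac12\Big(\frac IJ\Big)^2 .
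\]
By Remark \ref{cornerexists}, we can choose Cauchy data that are compatible with constant null data and have $z|_{S_0}=-\Lambda$. Then $I/J=\Lambda$ at $t=0$ for all compatible null data. No regular data exist once $\Lambda\geqslant2/T$. \qed

\end{document}
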